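\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\Lim}{Lim}

\title[A generalization of Martin's Axiom and its converse]{A generalization of Martin's Axiom, its converse, and its limits}
\author{Claude}
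\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We define a class $\Gamma$ of posets containing those with the $\aleph_{1.5}$--chain condition, even in its stratified form, and prove an iteration theorem in which every quotient belongs to $\Gamma$. This gives an exact form of the consistency theorem of Asper\'o and Mota. If $\kappa$ is supercompact, a member of $\Gamma$ forces that $2^{\aleph_0}=\kappa$ and that a $\kappa$--c.c.\ poset satisfies the forcing axiom for fewer than $\kappa$ dense sets if and only if it belongs to $\Gamma$ below some condition. Over $L$, for $\kappa>\omega_2$ and posets of size at most $\kappa$, weak compactness is exactly what is needed. The forcing axiom for $\Gamma$ does not imply $\square_{\omega_1,\omega}$, which answers a question of Asper\'o and Tananimit. We also show that it refutes Measuring, and that each of four further weakenings of the chain condition has an inconsistent forcing axiom at $\aleph_2$.
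\end{abstract}

\maketitle

\section{A weakening of the $\aleph_{1.5}$--chain condition. And some of its properties.}

Given a poset $Q$ and a cardinal $\lambda$, we write $\FA_\lambda(Q)$ if any $\lambda$ dense subsets of $Q$ are met by a single filter, and $\FA_{<\kappa}(Q)$ if this is so for all $\lambda<\kappa$. Applied to a class of posets, the same notation means that the statement holds for each member. Martin's Axiom is $\FA_{<2^{\aleph_0}}$ for the class of c.c.c.\ posets. Asper\'o and Mota \cite{AM} extended it, keeping the continuum arbitrarily large, to a class of proper posets lying between the c.c.c.\ and the $\aleph_2$--c.c. We need some notation to describe their result.

A \emph{model} is a countable elementary substructure $N$ of $H(\theta)$, for some regular $\theta\geq\omega_2$. Its \emph{height} is $\delta_N=N\cap\omega_1$. Stronger conditions are smaller, $Q\restr q$ is the part of $Q$ below $q$, and $\RO(Q)$ is the Boolean completion of $Q$. An \emph{instance} for $Q$ is a pair $(p,\cN)$, where $\cN$ is a finite nonempty set of models containing $Q$, and $p\in Q$ belongs to some member of $\cN$ of least height. A \emph{solution} of the instance is an extension of $p$ that is $(N,Q)$--generic for every $N\in\cN$.

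The poset $Q$ has the \emph{$\aleph_{1.5}$--c.c.}\ if, for some $\theta$, there is a club $E\sub[H(\theta)]^{\aleph_0}$ such that every instance with $\cN\sub E$ has a solution. The forcing axiom for these posets is denoted by $\MA^{1.5}_\lambda$. The main theorem of \cite{AM} assumes $\mathsf{CH}$ and that $\kappa\geq\omega_2$ is regular, $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$, and $\diamondsuit(\{\alpha<\kappa:\cf(\alpha)\geq\omega_1\})$ holds. It produces a proper $\aleph_2$--c.c.\ extension satisfying $2^{\aleph_0}=\kappa$ and $\MA^{1.5}_{<\kappa}$.

Asper\'o and Tananimit \cite{AT} call $\cN$ \emph{stratified} if $\ot(M\cap\omega_2)<\delta_N$ for all $M,N\in\cN$ with $\delta_M<\delta_N$. Asking for solutions only when $\cN$ is stratified gives a larger class, whose forcing axiom is $\MA^{1.5}_\lambda(\mathrm{stratified})$. They observe that the construction of \cite{AM} yields this axiom as well.

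These theorems give a sufficient condition for a poset to satisfy its forcing axiom. Our aim is a model in which a condition of this kind is also necessary (Section \ref{consistency}). We then ask how much further the condition can be weakened (Section \ref{limits}). The condition is the following one.

\begin{definition}\label{gamma}
A finite set $\cN$ of countable elementary substructures of $H(\theta)$ is \emph{fully stratified} if $\ot(M\cap\theta)<\delta_N$ for all $M,N\in\cN$ with $\delta_M<\delta_N$.

$\Gamma$ is the class of posets $Q$ for which there are a regular $\theta\geq\omega_2$ and a club $E\sub[H(\theta)]^{\aleph_0}$ of models containing $Q$ such that every instance $(p,\cN)$ with $\cN\sub E$ fully stratified has a solution. We say that $\theta$ and $E$ \emph{witness} $Q\in\Gamma$.
\end{definition}

Fully stratified sets are stratified, so $\Gamma$ contains both of the earlier classes. It can be strictly larger than both (Remark \ref{larger}).

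\begin{fact}\label{basic}\
\begin{itemize}
\item[(1)] If $\theta$ and $E$ witness $Q\in\Gamma$, and $\chi$ is regular with $H(\theta)\in H(\chi)$, then so do $\chi$ and the club of those $N\prec H(\chi)$ which contain $Q$, $\theta$ and $E$.
\item[(2)] The members of $\Gamma$ are proper and have the $\aleph_2$--c.c.
\item[(3)] Whether $Q\in\Gamma$ depends only on $\RO(Q)$. The class $\Gamma$ is closed under passing to $Q\restr q$, under complete suborders, and under two--step iterations.
\end{itemize}
\end{fact}

\begin{proof}
(1) For such an $N$, the model $N\cap H(\theta)$ is in $E$. It has the same height and the same dense subsets of $Q$ as $N$, and its set of ordinals has no larger order type.

(2) Properness is the case $|\cN|=1$. The chain condition is proved as in \cite{AM}. Suppose $A$ is a maximal antichain of size at least $\aleph_2$, and for $a\in A$ pick $N_a\in E$ containing $a$ and $A$. There are $a,a'$ such that $N_a$ and $N_{a'}$ have the same height and $a'\notin N_a$. A solution of $(a',\{N_a,N_{a'}\})$ would be compatible with a member of $A\cap N_a$, which is absurd.

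(3) By (1) we may work with models of a large $H(\chi)$ containing all objects involved. Generic conditions are preserved by dense embeddings and by reductions to complete suborders, which gives all assertions except the last. Suppose $P\in\Gamma$ forces that $\theta$ and $\dot E$ witness $\dot Q\in\Gamma$. Let $((p,\dot q),\cN)$ be a fully stratified instance for $P*\dot Q$ and let $p'$ solve $(p,\cN)$. Then $p'$ forces that the models $N[\dot G]\cap H(\theta)$, for $N\in\cN$, are in $\dot E$, have the heights $\delta_N$, and form a fully stratified set. If $\dot q'$ names a solution of the resulting instance for $\dot Q$, then $(p',\dot q')$ is as required.
\end{proof}

\begin{fact}\label{constructible}
If $\omega_1=\omega_1^L$, then $\Gamma$ is exactly the class of $\aleph_{1.5}$--c.c.\ posets.
\end{fact}

\begin{proof}
Let $f(\delta)<\omega_1$ be the least $\gamma$ such that $\delta$ is countable in $L_\gamma$. If $M\prec H(\theta)$ is countable, then $M\cap L_\theta$ collapses to $L_{\ot(M\cap\theta)}$, where $\delta_M$ is uncountable. So $\ot(M\cap\theta)<f(\delta_M)$. Hence every finite set of models containing $f$ is fully stratified.
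\end{proof}

Let $S^2_0=\{\gamma<\omega_2:\cf(\gamma)=\omega\}$. Write $\mathrm{Refl}(S^2_0)$ if for every stationary $S\sub S^2_0$ there is $\beta<\omega_2$ of cofinality $\omega_1$ such that $S\cap\beta$ is stationary in $\beta$.

\begin{proposition}\label{reflection}
Every $Q\in\Gamma$ preserves $\mathrm{Refl}(S^2_0)$.
\end{proposition}

\begin{proof}
Let $\theta$, taken large, and $E$ witness $Q\in\Gamma$. Suppose $p$ forces that $\dot S\sub S^2_0$ is stationary and does not reflect. For stationarily many $\gamma$ there is $p_\gamma\leq p$ forcing $\gamma\in\dot S$. Pick $M_\gamma\in E$ containing $p_\gamma$. For some $\xi<\omega_1$, the set $T$ of those $\gamma$ with $\ot(M_\gamma\cap\theta)<\xi$ is stationary.

Let $T$ reflect at $\beta$, and let $p$ force that $\dot C$ is a club of $\beta$ disjoint from $\dot S$. The ordinals $\sup(N\cap\beta)$, for $N\in E$ containing $\xi$, $\beta$ and $\dot C$, include a club of $\beta$. Fix such an $N$ with $\gamma=\sup(N\cap\beta)\in T$. Then $(p_\gamma,\{M_\gamma,N\})$ is a fully stratified instance, and any solution forces $\gamma\in\dot S\cap\dot C$. This is a contradiction.
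\end{proof}

\section{The consistency of $\FA_{<\kappa}(\Gamma)$ and of its converse}\label{consistency}

The main result is the following.

\begin{theorem}\label{main}
Suppose $\kappa\geq\omega_2$ and $\kappa^{<\kappa}=\kappa$. There is a poset $P\in\Gamma$ of size $\kappa$ whose generic extensions have the following properties.
\begin{itemize}
\item[(1)] $2^{\aleph_0}=\kappa$ and $\FA_{<\kappa}(\Gamma)$ holds.
\item[(2)] If $\kappa$ is weakly compact in the ground model, then for every $\kappa$--c.c.\ poset $Q$ of size at most $\kappa$,
\[
\FA_{<\kappa}(Q)\quad\Longleftrightarrow\quad Q\restr q\in\Gamma\text{ for some }q\in Q.
\]
\item[(3)] If $\kappa$ is supercompact in the ground model, this equivalence holds for $\kappa$--c.c.\ posets of every size.
\end{itemize}
\end{theorem}

Some chain condition is needed in (2) and (3), since every ${<}\kappa$--closed poset satisfies $\FA_{<\kappa}$. Over $L$ we get the converse of the original axiom of \cite{AM}, from an optimal hypothesis.

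\begin{corollary}\label{overL}
Assume $V=L$ and let $\kappa>\omega_2$ be regular. The following are equivalent.
\begin{itemize}
\item[(i)] $\kappa$ is weakly compact.
\item[(ii)] Some proper $\aleph_2$--c.c.\ poset forces $2^{\aleph_0}=\kappa$, $\MA^{1.5}_{<\kappa}$, and that every $\kappa$--c.c.\ poset of size at most $\kappa$ satisfying $\FA_{<\kappa}$ has the $\aleph_{1.5}$--c.c.\ below some condition.
\end{itemize}
\end{corollary}

Asper\'o and Tananimit prove that $\MA^{1.5}_{\aleph_2}(\mathrm{stratified})$ implies $\square_{\omega_1,\omega_1}$, and they ask whether it implies $\square_{\omega_1,\omega}$ \cite[Section 2]{AT}. Neeman \cite{Neeman} had shown that $\MA^{1.5}_\lambda$ does not. The answer is negative.

\begin{corollary}\label{nosquare}
Relative to a Mahlo cardinal, it is consistent that $\FA_{<2^{\aleph_0}}(\Gamma)$ holds with the continuum arbitrarily large, $\mathrm{Refl}(S^2_0)$ holds, and $\square_{\omega_1,\omega}$ fails.
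\end{corollary}

The constructions of \cite{AM0,AM} add at their first stage one generic symmetric system of ground model structures. For the converse we need the quotients of the iteration to be in $\Gamma$, so we must find generic conditions for the models of all intermediate extensions. A system fixed at the first stage does not provide these. We therefore use no global system. Every coordinate carries its own finite record of heights and order types. A condition is divided into finitely many intervals, and records have to cohere only within each interval.

The idea of making coordinates generic for finitely many models, and the general shape of the properness argument, come from \cite{AM0,AM}. The idea of controlling lower models by their order types comes from \cite{AT}.

Subsection \ref{labels} describes the iterands and Subsection \ref{construction} the iteration. Subsection \ref{facts} contains the proofs of the iteration theorem and of the three results above.

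\subsection{Labels and patterns}\label{labels}

An ordinal $\xi$ is \emph{indecomposable} if it is a power of $\omega$. In that case a finite union of sets of ordinals, each of order type less than $\xi$, has order type less than $\xi$. The height of a model is indecomposable and is a limit of indecomposable ordinals.

\begin{definition}
A \emph{label} is a pair $(\delta,\xi)$ with $\delta<\xi<\omega_1$ and $\xi$ indecomposable. Its \emph{height} is $\delta$. A \emph{pattern} is a finite set $s$ of labels such that $\xi<\delta'$ whenever $(\delta,\xi),(\delta',\xi')\in s$ and $\delta<\delta'$. A model $N\prec H(\theta)$ \emph{fits} $(\delta,\xi)$ if $\delta_N=\delta$ and $\ot(N\cap\theta)<\xi$.
\end{definition}

The following two observations are immediate.

\begin{itemize}
\item[(L1)] A finite set of models is fully stratified if and only if there is a pattern such that each of the models fits one of its labels.
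\item[(L2)] Suppose a pattern $s$ has a label of height $\delta_N$. Then $s\cap N$ is the set of labels in $s$ of smaller height. If $s'\in N$ is a pattern including $s\cap N$, then $s\cup s'$ is a pattern.
\end{itemize}

Let $B$ be a complete Boolean algebra whose set $B^+$ of nonzero elements is in $\Gamma$, as witnessed by $\theta$ and $E$. For $M\in E$ let $b_M$ be the largest $(M,B^+)$--generic element of $B$.

Let $A(B)$ be the set of pairs $(s,b)$ with $s$ a pattern and $b\in B^+$, where $(s',b')\leq(s,b)$ if $s'\supseteq s$ and $b'\leq b$. The \emph{trivial} condition is $(\emptyset,1)$. The \emph{meet} of $(s,b)$ and $(s',b')$ is $(s\cup s',b\wedge b')$, and we say that it \emph{exists} if it belongs to $A(B)$. Call $(s,b)$ \emph{pure} if $b=\bigwedge_{M\in\cN}b_M$ for a finite, possibly empty, set $\cN\sub E$ of models that fit labels in $s$.

\begin{lemma}\label{iterand}
Let $\chi$ be regular with $H(\theta)\in H(\chi)$. Let $N\prec H(\chi)$ be a model which contains $B$, $\theta$ and $E$ and fits a label $\ell$.
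\begin{itemize}
\item[(1)] If $(s,b)$ and $(s',b')$ are pure and $s\cup s'$ is a pattern, then their meet exists and is pure.
\item[(2)] If $(s,b)$ is pure, $\ell\in s$, and no label in $s$ has height less than $\delta_N$, then the meet of $(s,b)$ with any member of $A(B)\cap N$ exists.
\item[(3)] If $(s,b)\in A(B)$, $\ell\in s$ and $b$ is $(N,B^+)$--generic, then $(s,b)$ is $(N,A(B))$--generic.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The models witnessing purity form a fully stratified set by (L1). Apply Definition \ref{gamma} with $p=1$.

(2) Let $(s',b')\in N$. By (L2), $s\cup s'$ is a pattern. Add $N\cap H(\theta)$ to the models witnessing the purity of $(s,b)$. The resulting set is fully stratified, and $N\cap H(\theta)$ has least height in it and contains $b'$. A solution of this instance lies below $b\wedge b'$.

(3) Let $D\in N$ be open and dense, and let $(s',b')\in D$ extend $(s,b)$. The set $Y$ of those $c$ such that $(s'',c)\in D$ for some $s''\supseteq s'\cap N$ belongs to $N$ and contains $b'$. As $b'$ is generic, it is compatible with some $c\in Y\cap N$. Choose a corresponding $s''$ in $N$. By (L2) the meet of $(s'',c)$ and $(s',b')$ exists.
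\end{proof}

\subsection{The forcing construction}\label{construction}

A \emph{block iteration} consists of posets $P_\beta$ together with objects $\dot B_\gamma$, $\theta_\gamma$ and $\dot E_\gamma$. We require $P_\gamma$ to force that $\dot B_\gamma$ is a complete Boolean algebra and that $\theta_\gamma$ and $\dot E_\gamma$ witness $\dot B_\gamma^+\in\Gamma$. Let $\dot A_\gamma$ name $A(\dot B_\gamma)$, with purity defined from $\dot E_\gamma$. Names that are forced to be equal are identified.

The conditions in $P_\beta$ are the functions $p$ on $\beta$ with the following properties.

\begin{itemize}
\item[(C1)] For $\gamma<\beta$, $p\restr\gamma\in P_\gamma$ and $p(\gamma)$ is a $P_\gamma$--name for an element of $\dot A_\gamma$.
\item[(C2)] $p(\gamma)$ is trivial for all but countably many $\gamma$.
\item[(C3)] $\beta$ can be partitioned into finitely many intervals, each of which is a singleton or is plain for $p$.
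\end{itemize}

Here an interval $[a,b)$ is \emph{plain} for $p$ if there are a pattern $L$ and $P_a$--names $\dot X_\ell$, for $\ell\in L$, such that:
\begin{itemize}
\item for $\ell=(\delta,\xi)\in L$, $p\restr a$ forces that $\dot X_\ell$ is a set of ordinals of order type less than $\xi$;
\item for $\gamma\in[a,b)$, $p\restr\gamma$ forces that $p(\gamma)$ is pure and that its pattern is included in $\{\ell\in L:\gamma\in\dot X_\ell\}$.
\end{itemize}
The order is the usual one: $q\leq p$ if $q\restr\gamma\Vdash q(\gamma)\leq p(\gamma)$ for all $\gamma<\beta$.

Subintervals of plain intervals are plain, and so is any interval on which $p$ is trivial. Hence, if $\alpha\leq\beta$, $p\in P_\beta$ and $u\leq p\restr\alpha$, then $u\cup p\restr[\alpha,\beta)$ is a condition in $P_\beta$ extending $p$. It follows that $P_\alpha$ is a complete suborder of $P_\beta$ under the usual identification. Also, $P_{\gamma+1}$ is $P_\gamma*\dot A_\gamma$, and direct limits are taken at stages of uncountable cofinality. For a $P_\alpha$--generic filter $G_\alpha$, the quotient $P_\beta/G_\alpha$ is $\{p\in P_\beta:p\restr\alpha\in G_\alpha\}$.

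\begin{theorem}\label{iteration}
In any block iteration, if $\alpha\leq\beta$ and $G_\alpha$ is $P_\alpha$--generic, then $P_\beta/G_\alpha\in\Gamma$ in $V[G_\alpha]$. In particular, $P_\beta\in\Gamma$.
\end{theorem}

\subsection{The main facts}\label{facts}

Fix a block iteration. Let $\chi_0$ be a regular cardinal such that the iteration and all $H(\theta_\gamma)$ belong to $H(\chi_0)$, and let $\chi>2^{\chi_0}$ be regular. Given $\alpha$ and $G_\alpha$, write $R_\gamma$ for $P_\gamma/G_\alpha$. In $V[G_\alpha]$, call a model $N\prec H(\chi)$ \emph{suitable} if it contains the iteration, $\alpha$, $G_\alpha$ and $H(\chi_0)^V$.

Let $N$ be suitable and fit the label $\ell$. We say that $r\in R_\beta$ \emph{obeys} $(N,\ell)$ if for every $\gamma\in N\cap[\alpha,\beta)$, the condition $r\restr\gamma$ forces in $R_\gamma$ that $r(\gamma)$ is a pair $(s,b)$ with $\ell\in s$ and with $b$ an $(N[\dot G_\gamma],\dot B^+_\gamma)$--generic element. This property passes to extensions and to restrictions of $r$.

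\begin{lemma}\label{generic}
If $\beta\in N$ and $r\in R_\beta$ obeys $(N,\ell)$, then $r$ is $(N,R_\beta)$--generic.
\end{lemma}

We prove Lemma \ref{generic} and Theorem \ref{iteration} by simultaneous induction on $\beta$, for all $\alpha\leq\beta$ and all $G_\alpha$. Both are trivial if $\alpha=\beta$. So assume $\alpha<\beta$, and note that $P_\alpha$ is proper by the induction hypothesis.

\begin{proof}[Proof of Lemma \ref{generic}]
Suppose $\beta=\gamma+1$. Then $\gamma\in N$, and $r\restr\gamma$ is $(N,R_\gamma)$--generic by the induction hypothesis. So it forces that $N[\dot G_\gamma]$ has the same ordinals as $N$ and fits $\ell$. By Lemma \ref{iterand}(3) it forces that $r(\gamma)$ is $(N[\dot G_\gamma],\dot A_\gamma)$--generic, and we are done.

Suppose now that $\beta$ is a limit ordinal. Let $D\in N$ be an open dense subset of $R_\beta$. We may assume $r\in D$, and we must find a member of $D\cap N$ compatible with $r$.

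Let $\delta=\delta_N$ and $\zeta=\sup(N\cap\beta)$. By (C3) there is $\sigma\in N\cap[\alpha,\zeta)$ such that $[\sigma,\zeta)$ is plain for $r$, as witnessed by a pattern $L$ and $P_\sigma$--names $\dot X_m$, for $m\in L$. Obedience at the coordinate $\sigma$ gives $\ell\in L$. Put $L^-=L\cap N$ and $L^+=L\setminus L^-$.

Let $G_\sigma$ be $R_\sigma$--generic over $V[G_\alpha]$, with $r\restr\sigma\in G_\sigma$. By the induction hypothesis, $N[G_\sigma]\cap V[G_\alpha]=N$. Let $X$ be the union of the interpretations of the $\dot X_m$ for $m\in L^-$. By (L2) and the indecomposability of $\delta$ we have $\ot(X)<\delta$.

Call $(r',\eta,\rho)$ a \emph{copy} if the following holds.
\begin{itemize}
\item $r'\in D$, $r'\restr\sigma\in G_\sigma$, and $\sigma<\eta\leq\rho\leq\beta$.
\item $[\sigma,\eta)$ is plain for $r'$, with a pattern that includes $L^-$.
\item $r'$ is trivial on $[\rho,\beta)$.
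\end{itemize}
The set of copies belongs to $N[G_\sigma]$.

\begin{claim}
There is a copy $(r',\eta,\rho)\in N$ with $\rho\leq\zeta$ and $X\cap[\eta,\rho)=\emptyset$.
\end{claim}

\begin{proof}
If $\zeta=\beta$, then $(r,\beta,\beta)$ is a copy, and by elementarity $N[G_\sigma]$ contains a copy with $\eta=\rho=\beta$.

Suppose $\zeta<\beta$. As $N[G_\sigma]$ is bounded in $\beta$, the cofinality of $\beta$ is uncountable in $V[G_\sigma]$, and hence in $V$. By (C2), $(r,\zeta,\rho)$ is a copy for some $\rho<\beta$. So for every $\tau\in N\cap\beta$ there is a copy with $\tau<\eta\leq\rho<\beta$. By elementarity this is true for every $\tau<\beta$. Therefore $N[G_\sigma]$ contains a sequence of copies $(r_i,\eta_i,\rho_i)$, for $i<\omega_1$, with $\rho_j<\eta_i\leq\rho_i<\beta$ whenever $j<i$. Since $\ot(X)<\delta$, the set $X$ misses $[\eta_i,\rho_i)$ for some $i<\delta$.
\end{proof}

Fix such a copy. We may choose inside $N$ a partition for $r'$ as in (C3), and witnesses for the plainness of its intervals and of $[\sigma,\eta)$. Choose $u\in G_\sigma$ extending $r\restr\sigma$ and $r'\restr\sigma$ and forcing in $P_\sigma$ that $\dot X_m\cap[\eta,\rho)=\emptyset$ for all $m\in L^-$. Fix a $P_\alpha$--name for $N$. We may assume that $u\restr\alpha$ forces that this model is suitable, fits $\ell$, contains $r'$ and the objects just chosen, and is obeyed by $r$ with the label $\ell$. Thus these facts hold in every extension by a filter containing $u$.

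Define $t$ by $t\restr\sigma=u$ and, for $\sigma\leq\gamma<\beta$, by letting $t(\gamma)$ name the meet of $r(\gamma)$ and $r'(\gamma)$ if it exists, and the trivial condition otherwise. Clearly $t$ satisfies (C2). We check by induction on $\gamma$ that $t\restr\gamma$ is a condition extending $r\restr\gamma$ and $r'\restr\gamma$. For this we show that the meets are forced to exist and exhibit a partition as in (C3).

On $[\sigma,\eta)$ both $r(\gamma)$ and $r'(\gamma)$ are pure. Their patterns are included, respectively, in $L$ and in a pattern $L'\in N$ with $L^-\sub L'$. By (L2), $L\cup L'$ is a pattern, so the meets exist and are pure by Lemma \ref{iterand}(1). The interval is plain for $t$: for a label in $L\cap L'$ take the union of the two sets attached to it, whose order type is still small enough by indecomposability.

On $[\eta,\rho)$, the choice of $u$ ensures that $r(\gamma)$ is pure with pattern included in $L^+$. Cut this interval according to the partition for $r'$. Consider first a piece that is plain for $r'$, with pattern $L''\in N$. Then $L''\cup L^+$ is a pattern by (L2), so as before the meets exist and the piece is plain for $t$.

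Any other piece is a singleton $\{\gamma\}$ with $\gamma\in N$. As $t\restr\gamma$ extends $r\restr\gamma$, it obeys $(N,\ell)$, so it is $(N,R_\gamma)$--generic by the induction hypothesis on $\beta$. It therefore forces that $N[\dot G_\gamma]$ fits $\ell$ and contains $r'(\gamma)$. It also forces that $\ell$ is in the pattern of $r(\gamma)$. The meet exists by Lemma \ref{iterand}(2).

On $[\rho,\beta)$, $t$ agrees with $r$, and we use the partition for $r$.

So $t\in R_\beta$ is a common extension of $r$ and $r'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iteration}]
We show that $\chi$ and the club of suitable models containing $\beta$ witness $R_\beta\in\Gamma$. Let $(p,\cN)$ be a fully stratified instance made of such models, with $p\in N_0$ and $N_0$ of least height. By (L1), choose labels $\ell_N$ for $N\in\cN$ which form a pattern $L^*$ and are such that $N$ fits $\ell_N$. Choose in $N_0$ a partition for $p$ as in (C3), together with witnesses for plainness.

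Fix $P_\alpha$--names for the members of $\cN$, and $g\in G_\alpha$ extending $p\restr\alpha$ and forcing all of the above. As $P_\alpha$ is proper, we may assume that $g$ also forces $\beta\cap\bigcup\cN\sub Y$ for some countable $Y\in V$.

For $\gamma\in Y\cap[\alpha,\beta)$ let $\dot c_\gamma$ be a $P_\gamma$--name for
\[
\Bigl(\{\ell_N:\gamma\in N\in\cN\},\ \bigwedge_{\gamma\in N\in\cN}b_{N[\dot G_\gamma]\cap H(\theta_\gamma)}\Bigr)
\]
if this is a pure element of $\dot A_\gamma$, and for the trivial condition otherwise. For $\gamma\notin Y$ let $\dot c_\gamma$ be trivial. Define $q$ by $q\restr\alpha=g$ and, for $\alpha\leq\gamma<\beta$, by letting $q(\gamma)$ name the meet of $p(\gamma)$ and $\dot c_\gamma$ if it exists, and the trivial condition otherwise. Then $q$ satisfies (C2).

We check by induction on $\gamma\geq\alpha$ that $q\restr\gamma$ is a condition extending $p\restr\gamma$ and that $g$ forces it to obey every $(N,\ell_N)$. Assume this for $\gamma$. By Lemma \ref{generic}, $q\restr\gamma$ forces that $N[\dot G_\gamma]$ fits $\ell_N$ whenever $\gamma\in N\in\cN$. So it forces that the displayed pair is pure and equals $\dot c_\gamma$.

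Suppose $\gamma$ lies in an interval of the partition which is plain for $p$, with pattern $L\in N_0$. Then $L\cup L^*$ is a pattern by (L2), and the meet exists and is pure by Lemma \ref{iterand}(1). The part of this interval from $\alpha$ on is plain for $q$: to $\ell\in L^*$ attach the union of the sets $N\cap\beta$ with $\ell_N=\ell$, which has a $P_\alpha$--name.

Otherwise $\{\gamma\}$ is a piece of the partition. Then $\gamma\in N_0$ and $p(\gamma)$ is forced to be in $N_0[\dot G_\gamma]$, so the meet exists by Lemma \ref{iterand}(2).

Thus $q\in R_\beta$ extends $p$ and obeys every $(N,\ell_N)$. By Lemma \ref{generic} it solves $(p,\cN)$.
\end{proof}

We now define the poset of Theorem \ref{main}. The bookkeeping follows a familiar plan: force a small existential statement whenever it can be forced (cf.\ \cite{SV}). A \emph{problem} is a pair $(R,\mathcal D)$, where $R$ is a poset on an ordinal less than $\kappa$ and $\mathcal D$ is a family of fewer than $\kappa$ subsets of $R$. A poset \emph{answers} the problem if it forces that some filter on $R$ meets every member of $\mathcal D$.

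Suppose a member of $\Gamma$ answers $(R,\mathcal D)$, and let $\dot h$ name such a filter. The complete subalgebra generated by the Boolean values of the statements $x\in\dot h$, for $x\in R$, also answers the problem. By Fact \ref{basic} it is in $\Gamma$ and has size at most $(|R|+\aleph_1)^{\aleph_1}$.

Build a block iteration of length $\kappa$ as follows. At stage $\gamma$ the bookkeeping presents a $P_\gamma$--name for a problem. If in $V[G_\gamma]$ some member of $\Gamma$ answers it, then $B_\gamma$ is a small algebra as above which answers it. Otherwise $B_\gamma$ is the two--element algebra. The underlying set of $B_\gamma$ is taken to be an ordinal. Let $P=P_\kappa$.

By Theorem \ref{iteration} every $P_\gamma$ has the $\aleph_2$--c.c. Counting names and using (C2), we see by induction that $|P_\gamma|\leq\kappa$ and that $P_\gamma$ forces $\kappa^{<\kappa}=\kappa$. If $\kappa$ is inaccessible, the same count lets us assume $P_\gamma\in V_\kappa$ for $\gamma<\kappa$. Every problem in the final extension has a $P_\gamma$--name of size less than $\kappa$ for some $\gamma<\kappa$, and there are only $\kappa$ such names. So we can arrange that each of them is presented at some later stage.

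Let $G$ be $P$--generic.

\begin{lemma}\label{axiom}
In $V[G]$, $\FA_{<\kappa}(\Gamma)$ holds and $2^{\aleph_0}=\kappa$.
\end{lemma}

\begin{proof}
Let $Q\in\Gamma$ and let $D_i$, for $i<\lambda$, be dense subsets of $Q$, where $\lambda<\kappa$. By the $\aleph_2$--c.c.\ there is $R\sub Q$ of size less than $\kappa$ with the following two properties. For each $i$, $R$ includes a maximal antichain $A_i\sub D_i$ of $Q$. For all $x,y\in R$, it includes a maximal antichain of $Q$ each of whose members either extends both $x$ and $y$ or is incompatible with one of them.

The trace on $R$ of a $Q$--generic filter is then a filter on $R$. So $Q$ answers $(R,\{A_i:i<\lambda\})$, which we may regard as a problem. Suppose this problem is presented at stage $\gamma$. In $V[G_\gamma]$ it is answered by $((P/G_\gamma)\restr p)*\dot Q$, for a suitable $p\in G$ and a name $\dot Q$ for $Q$. This poset is in $\Gamma$ by Theorem \ref{iteration} and Fact \ref{basic}(3). Hence $B_\gamma$ answers the problem. Since $A(B_\gamma)$ adds a generic filter on $B_\gamma$, there is in $V[G]$ a filter on $R$ meeting every $A_i$. It generates the required filter on $Q$.

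In particular $\MA_{<\kappa}$ holds, so $2^{\aleph_0}\geq\kappa$. The other inequality follows from $\kappa^{<\kappa}=\kappa$.
\end{proof}

Lemma \ref{axiom} gives part (1) of Theorem \ref{main}, and also the implications from right to left in (2) and (3). The next lemma completes the proof. It uses the standard technique of lifting elementary embeddings, for which see \cite{Cummings}.

\begin{lemma}\label{converse}
Let $Q\in V[G]$ have the $\kappa$--c.c.\ and satisfy $\FA_{<\kappa}(Q)$. Suppose that $\kappa$ is supercompact in $V$, or that $\kappa$ is weakly compact in $V$ and $|Q|\leq\kappa$. Then $Q\restr q\in\Gamma$ in $V[G]$ for some $q\in Q$.
\end{lemma}

\begin{proof}
Assume that the underlying set of $Q$ is a cardinal $\mu$. Let $\cA$ be the set of maximal antichains of $Q$ in $V[G]$. We choose an elementary embedding $j:M_0\to M_1$ with critical point $\kappa$.

In the supercompact case let $M_0=V$, let $M_1$ be closed under $2^{\mu+\kappa}$--sequences, and let $j(\kappa)>2^{\mu+\kappa}$.

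In the weakly compact case, take a rank of cofinality at least $\kappa$ reflecting a large finite fragment of the theory of $V$. Take an elementary substructure of it of size $\kappa$ which includes $V_\kappa$, is closed under ${<}\kappa$--sequences, and contains the iteration and a name $\dot Q\sub V_\kappa$ for $Q$. Let $M_0$ be its transitive collapse. Weak compactness provides $j$ with $M_1$ transitive and closed under ${<}\kappa$--sequences. Note that $\dot Q=j(\dot Q)\cap V_\kappa\in M_1$.

In both cases $j$ fixes $P_\gamma$ for $\gamma<\kappa$. So in $M_1$, $j(P)$ is the last stage of a block iteration whose stage $\kappa$ is $P$. By Theorem \ref{iteration}, $R=j(P)/G$ is in $\Gamma$ in $M_1[G]$. Also, $M_0[G]$ satisfies $\FA_{<\kappa}(Q)$. The model $M_1[G]$ is closed under ${<}\kappa$--sequences in $V[G]$, contains $Q$ and $\cA$, and satisfies $|\cA|<j(\kappa)$.

Let $H$ be $R$--generic over $V[G]$, and lift $j$ to $j:M_0[G]\to M_1[H]$. We have $j\restr Q\in M_1[H]$, and $j(A)=j[A]$ for $A\in\cA$ because $|A|<\kappa$. As $M_1[H]$ satisfies $\FA_{<j(\kappa)}(j(Q))$, it contains a filter $K$ on $j(Q)$ meeting $j[A]$ for every $A\in\cA$. The set $j^{-1}[K]$ is upward closed, consists of pairwise compatible conditions, and meets every member of $\cA$. Hence it is a $Q$--generic filter over $M_1[G]$.

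So in $M_1[G]$ some $t\in R$ forces that a name $\dot h$ denotes a generic filter on $\RO(Q)$. The map $b\mapsto t\wedge\Vert b\in\dot h\Vert$ is a nonzero complete homomorphism from $\RO(Q)$ to $\RO(R)\restr t$, and it is injective below the complement of the supremum of its kernel. By Fact \ref{basic}(3) there is $q$ such that $M_1[G]$ satisfies $Q\restr q\in\Gamma$, as witnessed by some $\theta$ and $E$.

It remains to transfer this to $V[G]$. Let $Z=H(\theta)^{M_1[G]}$. By the closure of $M_1[G]$, the set $E$ is a club of $[Z]^{\aleph_0}$ in $V[G]$, and $Z$ contains all maximal antichains of $Q\restr q$. Let $\chi$ be large, and let $N\prec H(\chi)^{V[G]}$ be a model containing $Q$, $q$, $Z$ and $E$. Then $N\cap Z\in E$. This model has the same height and the same maximal antichains of $Q\restr q$ as $N$, and its set of ordinals has no larger order type. So the club of such $N$ witnesses $Q\restr q\in\Gamma$ in $V[G]$.
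\end{proof}

\begin{proof}[Proof of Corollary \ref{overL}]
Theorem \ref{main} and Fact \ref{constructible} show that (i) implies (ii).

Suppose $\kappa$ is not weakly compact. Jensen \cite{Jensen} proved that in $L$ there is a normal $\kappa$--Suslin tree $T$ for every such regular uncountable $\kappa$. Let $P$ be any proper $\aleph_2$--c.c.\ poset. Forcing with $T$ adds no $\omega_2$--sequences, so it preserves the $\aleph_2$--c.c.\ of $P$. Hence $T\times P$ has the $\kappa$--c.c., and $T$ is still $\kappa$--Suslin after forcing with $P$. There, each open dense subset of $T$ contains all nodes from some level on, so $\FA_{<\kappa}(T)$ holds. But $T$ has antichains of size $\aleph_2$ extending any given node. So (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nosquare}]
Harrington and Shelah \cite{HS} proved that $\mathrm{Refl}(S^2_0)$ is consistent relative to a Mahlo cardinal. Start with a model of it and a regular $\kappa>\omega_2$. Adding a Cohen subset of $\kappa$ makes $\kappa^{<\kappa}=\kappa$ and adds no subsets of $\omega_2$. Now force with the poset of Theorem \ref{main}. By Proposition \ref{reflection}, $\mathrm{Refl}(S^2_0)$ survives.

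Suppose $(\mathcal C_\gamma)_{\gamma\in\Lim(\omega_2)}$ were a $\square_{\omega_1,\omega}$--sequence. Thus each $\mathcal C_\gamma$ is a countable nonempty set of clubs of $\gamma$ of order type at most $\omega_1$, and $C\cap\gamma\in\mathcal C_\gamma$ whenever $C\in\mathcal C_\beta$ and $\gamma<\beta$ is a limit point of $C$. For some $\xi<\omega_1$, the set of $\gamma\in S^2_0$ such that all members of $\mathcal C_\gamma$ have order type less than $\xi$ is stationary. If $\cf(\beta)=\omega_1$ and $C\in\mathcal C_\beta$, this set misses a tail of the limit points of $C$. So it does not reflect, a contradiction.
\end{proof}

\section{The limits of the method}\label{limits}

The definition of $\Gamma$ was reached by asking for solutions to fewer instances, and one may try to go further in the same way. Asper\'o and Tananimit \cite{AT} refuted $\FA_{\aleph_2}$ for the class of all $\aleph_2$--c.c.\ posets preserving stationary subsets of $\omega_1$. We show that inconsistency sets in much closer to $\Gamma$.

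\begin{theorem}\label{inconsistent}
Let $1\leq m<\omega$, and let $(*)$ be any one of the following properties of an instance $(p,\cN)$.
\begin{itemize}
\item[(a)] $\cN$ has at most $m$ members of each height.
\item[(b)] The members of $\cN$ have at most $m$ different heights.
\item[(c)] $p$ belongs to every member of $\cN$.
\item[(d)] If $M,N\in\cN$ and $\delta_M<\delta_N$, then $M$ belongs to some member of $\cN$ of height $\delta_N$.
\end{itemize}
Let $\Gamma_*$ be the class of proper $\aleph_2$--c.c.\ posets which satisfy Definition \ref{gamma} when only instances with property $(*)$ are considered. Then $\FA_{\aleph_2}(\Gamma_*)$ is false.
\end{theorem}

Property (c) is the restriction that appears in the definition of finite properness in \cite{AM0,AM}. Property (d) is the nesting required of the symmetric systems of \cite{AM0}.

A different extension of \cite{AM0} is pursued by Asper\'o and Golshani \cite{AG}, who consider the forcing axiom for all proper posets of size $\aleph_1$ with large continuum. The next theorem shows that it cannot be combined with the axioms studied here. Recall Moore's \emph{Measuring}: for any closed sets $A_\delta\sub\delta$, for $\delta\in\Lim(\omega_1)$, there is a club $E$ such that for every limit point $\delta$ of $E$, a tail of $E\cap\delta$ is included in $A_\delta$ or disjoint from it.

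\begin{theorem}\label{measuring}
$\MA^{1.5}_{\aleph_2}(\mathrm{stratified})$ implies that Measuring fails and that $\FA_{\aleph_1}(Q)$ fails for some proper poset $Q$ of size $\aleph_1$.
\end{theorem}

The posets used below add $\aleph_2$ clubs of $\omega_1$ by finite conditions, in the tradition of Baumgartner \cite{Baumgartner} and of Abraham and Shelah \cite{AS}. All models are assumed to contain the parameters under discussion.

\subsection{Frames}

Fix functions $g_\alpha:\omega_1\to\omega_1$ and sets $S_\alpha\sub\omega_1$, for $\alpha<\omega_2$, such that $S_\alpha\cap S_\beta$ is nonstationary for $\alpha\neq\beta$. Then a model $N$ contains at most one $\alpha$ with $\delta_N\in S_\alpha$.

A \emph{marker} is a triple $(\delta,\xi,X)$ such that $(\delta,\xi)$ is a label, $X\sub\omega_2$ has order type less than $\xi$, $g_\alpha(\delta)<\xi$ for all $\alpha\in X$, and at most one $\alpha\in X$ has $\delta\in S_\alpha$. We call $\delta$ its \emph{level}. The marker \emph{covers} the members of $X$ at $\delta$. It \emph{catches} $\alpha$ at $\delta$ if $\alpha\in X$ and $\delta\in S_\alpha$. It is \emph{a marker for $N$} if $\delta=\delta_N$ and $X=N\cap\omega_2$.

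A \emph{frame} is a triple $(K,I,a)$ of finite sets with the following properties.
\begin{itemize}
\item $K$ is a set of markers whose labels form a pattern, and $a\sub\omega_2$.
\item $I$ consists of triples $(\alpha,\gamma,\varepsilon)$ with $\alpha\in a$ and $\gamma<\varepsilon<\omega_1$, such that no marker in $K$ covers $\alpha$ at a level in $(\gamma,\varepsilon]$.
\end{itemize}
Our conditions will be frames with extra coordinates, ordered by reverse inclusion in each coordinate. Unions of conditions are taken coordinatewise.

\begin{lemma}\label{frames}
Let $N$ be a model, $\delta=\delta_N$ and $\gamma_0<\delta$. Let $\cY\in N$ be a set of frames, possibly with extra coordinates, and let $r\in\cY$ have a marker for $N$. Call the levels of $r$ below $\delta$ \emph{old}. Then there is $r'\in\cY\cap N$ such that:
\begin{itemize}
\item[(i)] every level of $r'$ is old or greater than $\gamma_0$;
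\item[(ii)] at each old level, a member of $a_r$ covered by $r'$ is covered by $r$, and a member of $a_{r'}$ covered by $r$ is covered by $r'$;
\item[(iii)] the union of the frames of $r$ and $r'$ is a frame.
\end{itemize}
\end{lemma}

\begin{proof}
Increase $\gamma_0$ so that it exceeds every ordinal below $\delta$ occurring in a label of $r$ or as an endpoint in $I_r$. Let $R=a_r\cap N$. Let $\cY'$ consist of those $r'\in\cY$ which have the same labels of height at most $\gamma_0$ as $r$, satisfy $R\sub a_{r'}$ and $|a_{r'}|=|a_r|$, and cover each member of $R$ at the same old levels as $r$. Then $r\in\cY'\in N$. The set $Y$ of ordinals covered by $r$ at old levels has order type less than $\delta$.

We claim that some $r'\in\cY'\cap N$ has $(a_{r'}\setminus R)\cap Y=\emptyset$. Let $k=|a_r\setminus R|$. If $k=0$ there is nothing to prove. Otherwise, as $a_r\setminus R$ misses $N$, elementarity gives a sequence $(r_i)_{i<\omega_1}\in N$ of members of $\cY'$ such that the sets $a_{r_i}\setminus R$ are pairwise disjoint. Thinning it out inside $N$, we may assume for each $n<k$ that the $n$--th element of $a_{r_i}\setminus R$ increases with $i$. For each $n$, the set of $i$ for which this element is in $Y$ has order type less than $\delta$. So some $i<\delta$ lies in none of these $k$ sets, and $r'=r_i$ is as claimed.

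Now (i) is clear. So is (ii), because an ordinal of either kind considered there must belong to $R$. For (iii), the labels form a pattern by (L2), and the triples in $I_{r'}$ are respected by (ii). Suppose $(\alpha,\gamma,\varepsilon)\in I_r$ and $r'$ covers $\alpha$ at some $\nu\in(\gamma,\varepsilon]$. By (ii), $\nu$ is not old, so $\nu>\gamma_0$ and hence $\gamma<\delta\leq\varepsilon$. But $\alpha\in N$, so $r$ covers $\alpha$ at $\delta$. This is impossible.
\end{proof}

Fix in addition a colouring $c$ of $\omega_2$ with countably many colours. For each $\delta<\omega_1$ fix a family $\cA_\delta$ of finite sets of pairs consisting of a colour and a natural number. We assume that $\cA_\delta$ is closed under subsets and contains all such sets with at most one element.

Let $\mathbb B$ be the poset of tuples $(K,I,a,o)$ such that $(K,I,a)$ is a frame, $a$ contains every ordinal caught by $K$, $o:a\to\omega$, and for each $\delta$,
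\[
\{(c(\alpha),o(\alpha)):\alpha\text{ is caught at }\delta\}\in\cA_\delta.\tag{$\dagger$}
\]
We call $o(\alpha)$ the \emph{option} of $\alpha$.

\begin{lemma}\label{B}\
\begin{itemize}
\item[(1)] A condition with a marker for $N$ is $(N,\mathbb B)$--generic.
\item[(2)] $\mathbb B$ is proper and has the $\aleph_2$--c.c.
\item[(3)] If $\FA_{\aleph_2}(\mathbb B)$ holds, there are clubs $C_\alpha\sub\omega_1$ and functions $o:\omega_2\to\omega$ and $f:\omega_1\to\omega_1$ such that $g_\alpha(\delta)<f(\delta)$ for $\delta\in C_\alpha$, and such that for each $\delta$, every finite subset of $\{(c(\alpha),o(\alpha)):\delta\in C_\alpha\cap S_\alpha\}$ is in $\cA_\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $D\in N$ be open and dense, and let $r\in D$ have a marker for $N$. Apply Lemma \ref{frames} to the set of members of $D$ whose option function extends $o_r\restr N$ and which have the same set in $(\dagger)$ as $r$ at each old level. The union of $r$ with the resulting $r'$ is a condition, since the two have no common levels other than the old ones.

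(2) Given $p\in N$, add a marker for $N$. If it catches a new ordinal, give that ordinal any option. By (1) this proves properness.

Given $\aleph_2$ conditions, we may assume that their sets $a$ form a $\Delta$--system with root $R$. We may also assume that they have the same labels, the same sets in $(\dagger)$ and the same options on $R$, and that they cover each member of $R$ at the same levels. Take $\aleph_1$ of them, say $p_i$ for $i<\omega_1$. There is another one, $p$, such that no member of $a_p\setminus R$ is covered by any $p_i$. There is then an $i$ such that no member of $a_{p_i}\setminus R$ is covered by $p$. The union of $p$ and $p_i$ is a condition.

(3) For each $\alpha$ it is dense to have $\alpha\in a$, and to cover $\alpha$ at a level above any given ordinal: add a marker $(\delta,\xi,\{\alpha\})$ with $\delta$ large. For each $\alpha$ and each limit $\delta$, it is dense either to cover $\alpha$ at $\delta$ or to have a triple $(\alpha,\gamma,\delta)$ in $I$. Take a filter meeting these sets, and let $C_\alpha$ be the set of levels at which it covers $\alpha$. This is a club. Let $o$ be the union of the option functions, and let $f(\delta)$ be the least level above $\delta$ occurring in the filter.
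\end{proof}

Let $(p,\cN)$ be an instance for $\mathbb B$. Suppose that markers for the members of $\cN$ can be chosen so that their labels form a pattern. Adding them to the frame of $p$ gives a frame, since all labels and intervals of $p$ lie below the heights in $\cN$. By Lemma \ref{B}(1), \emph{the instance then has a solution provided that the caught ordinals outside $a_p$ can be given options satisfying $(\dagger)$}. Such markers exist in the following two situations.
\begin{itemize}
\item $\cN$ is stratified, and $g_\alpha(\delta_N)\leq\ot(N\cap\omega_2)$ for all $N\in\cN$ and $\alpha\in N$.
\item $\cN$ has property (d), and the $g_\alpha$ are arbitrary. Indeed, if $M\in N$, then $\ot(M\cap\omega_2)$ and $\sup_{\alpha\in M}g_\alpha(\delta_M)$ are less than $\delta_N$.
\end{itemize}

\begin{lemma}\label{antichain}
Assume $\MA^{1.5}_{\aleph_2}(\mathrm{stratified})$, and let $T_0,\dots,T_m$ partition $\Lim(\omega_1)$ into stationary sets. There are sets $S_\alpha\sub\Lim(\omega_1)$, for $\alpha<\omega_2$, with pairwise nonstationary intersections, such that every $S_\alpha\cap T_j$ is stationary.
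\end{lemma}

\begin{proof}
Let $g_\alpha$ be a canonical function for $\alpha$, so that $g_\alpha(\delta_N)=\ot(N\cap\alpha)$ for $\alpha\in N$. Apply Lemma \ref{B} with these functions and with all $S_\alpha$ empty. We get $f$ and clubs $C_\alpha$ such that $g_\alpha<f$ on $C_\alpha$. (The existence of such an $f$, that is, the failure of weak Chang's Conjecture, is a theorem of \cite{AT}.)

Fix injections $i_\delta:f(\delta)\to\omega$. For each $\alpha$ and $j\leq m$ choose $k_j$ such that $\{\delta\in C_\alpha\cap T_j:i_\delta(g_\alpha(\delta))=k_j\}$ is stationary, and let $S_\alpha$ be the union of these $m+1$ sets. Keep $\aleph_2$ ordinals $\alpha$ with the same sequence $(k_j)_{j\leq m}$, and reindex. This works because distinct canonical functions differ on a club.
\end{proof}

For the rest of the proofs we assume $\MA^{1.5}_{\aleph_2}(\mathrm{stratified})$, which follows from each $\FA_{\aleph_2}(\Gamma_*)$. Fix $T_j$ and $S_\alpha$ as in Lemma \ref{antichain}. Since $\MA_{\aleph_2}$ holds, we may also fix distinct reals $z_\alpha\in2^\omega$ for $\alpha<\omega_2$. Unless we say otherwise, all $g_\alpha$ are now zero.

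\subsection{Proof of Theorem \ref{measuring}}

For $\delta\in\Lim(\omega_1)$ fix a cofinal $L_\delta\sub\delta$ of order type $\omega$, and let $n(\nu,\delta)=|L_\delta\cap\nu|$ for $\nu<\delta$.

\begin{lemma}\label{converge}
There are clubs $C_\alpha$, for $\alpha<\omega_2$, and reals $x_{\delta,n}\in2^\omega$ with the following property. If $\delta\in S_\alpha$ is a limit point of $C_\alpha$, then $x_{\delta,n(\nu,\delta)}$ converges to $z_\alpha$ as $\nu$ tends to $\delta$ in $C_\alpha$.
\end{lemma}

\begin{proof}
A condition is a frame $(K,I,a)$ together with a finite partial function $x:\Lim(\omega_1)\times\omega\times\omega\to2$ and a finite set of \emph{promises} $(\alpha,\varepsilon,\gamma,k)$, where $\alpha\in a$, $\gamma<\varepsilon\in S_\alpha$ and $k<\omega$. Each promise requires that $x(\varepsilon,n(\nu,\varepsilon),k)$ be defined and equal to $z_\alpha(k)$ whenever $\alpha$ is covered at $\nu\in(\gamma,\varepsilon)$.

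Given a stratified instance $(p,\cN)$, we can add to $p$ markers for all members of $\cN$ without affecting any promise. So the axiom will apply to this poset once we show that a condition with a marker for $N$ is generic for $N$.

Let $D\in N$ be open and dense, let $r\in D$ have a marker for $N$, and let $\delta=\delta_N$. Choose $\gamma_0<\delta$ so large that $x_r(\delta,n,k)$ is undefined for $n\geq n(\gamma_0,\delta)$, and so that for each promise $(\alpha,\varepsilon,\gamma,k)$ of $r$ we have $\varepsilon<\gamma_0$ if $\varepsilon<\delta$, and $L_\varepsilon\cap\delta\sub\gamma_0$ if $\varepsilon>\delta$. Apply Lemma \ref{frames} to the set of members of $D$ whose function $x$ extends $x_r\cap N$, and take the union of $r$ with the resulting $r'$.

The promises of $r'$ are kept, by (ii). Let $(\alpha,\varepsilon,\gamma,k)$ be a promise of $r$, and suppose $r'$ covers $\alpha$ at $\nu\in(\gamma,\varepsilon)$. If $\nu$ is old, (ii) applies again. Otherwise $\nu>\gamma_0$, $\varepsilon\geq\delta$ and $\alpha\in N$. If $\varepsilon>\delta$, the promise is kept because $r$ covers $\alpha$ at $\delta$ and $n(\nu,\varepsilon)=n(\delta,\varepsilon)$. If $\varepsilon=\delta$, then $x(\delta,n(\nu,\delta),k)$ is not yet defined, and we set it equal to $z_\alpha(k)$. These assignments do not conflict, as only one $\alpha\in N$ has $\delta\in S_\alpha$. So $r$ and $r'$ are compatible.

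The sets used in Lemma \ref{B}(3) are dense here too. It is also dense to define $x$ at a given place, and to have a promise $(\alpha,\varepsilon,\gamma,k)$ for given $\alpha$, $\varepsilon\in S_\alpha$ and $k$: take $\gamma$ above all levels less than $\varepsilon$. A filter meeting these sets yields the clubs $C_\alpha$ and the reals $x_{\delta,n}=x(\delta,n,\cdot)$.
\end{proof}

Fix these clubs and reals. Suppose $E$ were a club such that, for every limit point $\delta$ of $E$, the reals $x_{\delta,n(\nu,\delta)}$ converge as $\nu$ tends to $\delta$ in $E$. For each $\alpha$ pick a limit point $\delta_\alpha\in S_\alpha$ of $E\cap C_\alpha$. There are $\alpha\neq\beta$ with $\delta_\alpha=\delta_\beta$, and the limit there is both $z_\alpha$ and $z_\beta$. So there is no such $E$.

Give $\nu<\delta$ the \emph{$k$--colour} $x_{\delta,n(\nu,\delta)}(k)$ at $\delta$. Since a countable intersection of clubs is a club, there is $k$ with the following property: no club $E$ has eventually constant $k$--colour at each of its limit points. The ordinals of $k$--colour $0$ at $\delta$ form a closed subset of $\delta$, so Measuring fails.

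It remains to see that such a club is added by a proper poset of size $\aleph_1$; this is a standard argument. Let $Q$ consist of triples $(d,J,\varphi)$ as follows. The set $d\sub\Lim(\omega_1)$ is finite, and $J$ is a finite set of intervals $(\gamma,\varepsilon]\sub\omega_1$ disjoint from $d$. The function $\varphi$ assigns to each $\varepsilon\in d$ a pair $(i,\gamma)$ with $i<2$ and $\gamma<\varepsilon$, such that all members of $d\cap(\gamma,\varepsilon)$ have $k$--colour $i$ at $\varepsilon$. As in Lemma \ref{B}(3), a filter meeting $\aleph_1$ suitable dense sets produces a club with eventually constant $k$--colour at each of its points. So $\FA_{\aleph_1}(Q)$ fails.

To see that $Q$ is proper, let $p\in N$ and $\delta=\delta_N$. As the clubs in $N$ are closed under intersection, there is $i<2$ such that each of them has points of $k$--colour $i$ at $\delta$ cofinally in $\delta$. Add $\delta$ to $p$, with $\varphi(\delta)=(i,\gamma)$ for some $\gamma$ above $d_p$.

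Let $r$ extend this condition and belong to an open dense $D\in N$. Let $\bar r\in N$ be the part of $r$ below $\delta$. By elementarity, $N$ contains a club $C$ of limit ordinals $\nu$ such that, for every $\gamma<\nu$, some extension of $\bar r$ in $D$ has all its new points in $(\gamma,\nu)$. Take $\nu\in C\cap\delta$ of $k$--colour $i$ at $\delta$ which lies above $d_{\bar r}$ and above $L_\varepsilon\cap\delta$ for all $\varepsilon\in d_r$ greater than $\delta$. Take $\gamma<\nu$ above these finite sets and above $L_\delta\cap\nu$, and let $r'\in D\cap N$ be a corresponding extension of $\bar r$. The new points of $r'$ have $k$--colour $i$ at $\delta$, and at every larger $\varepsilon\in d_r$ they have the same $k$--colour as $\delta$. So $r\cup r'$ is a condition. \qed

\subsection{Proof of Theorem \ref{inconsistent}}

Assume $\FA_{\aleph_2}(\Gamma_*)$. All posets below are instances of $\mathbb B$, so they are proper and have the $\aleph_2$--c.c.

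\medskip
\emph{Case} (a). For $n<\omega$ let $c(\alpha)=z_\alpha\restr n$, and let $\cA_\delta$ consist of the sets in which at most $m$ colours occur. Each marker catches at most one ordinal, so the poset is in $\Gamma_*$. Let $C^n_\alpha$ be the resulting clubs, and pick $\delta_\alpha\in S_\alpha\cap\bigcap_nC^n_\alpha$. Some $m+1$ ordinals $\alpha$ have the same $\delta_\alpha$. For large $n$ they have distinct colours, contradicting Lemma \ref{B}(3).

\medskip
\emph{Case} (b). Again let $c(\alpha)=z_\alpha\restr n$. Say that a pair with option $k$ is \emph{bound at $\delta$} if $\delta\in T_j$, where $j$ is the residue of $k$ modulo $m+1$. Let $\cA_\delta$ consist of the sets in which all pairs bound at $\delta$ have the same colour.

Let $(p,\cN)$ be a fully stratified instance with at most $m$ heights, with $p\in N_0$ and $N_0$ of least height. Give each caught ordinal outside $a_p$ an option $j\leq m$ such that $T_j$ contains none of these heights. At most one member of $a_p$ is caught at any height $\delta$. To see this, suppose $\alpha<\beta$ are in $a_p$ and $\beta\in N\in\cN$ with $\delta_N=\delta$. Using a fixed surjection from $\omega_1$ onto $\beta$, we get $N_0\cap\beta\sub N$. So $\alpha,\beta\in N$, and $\delta\notin S_\alpha\cap S_\beta$. Hence $(\dagger)$ holds, and the poset is in $\Gamma_*$.

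Let $C^n_\alpha$ and $o_n$ be given by Lemma \ref{B}(3), and let $U$ be a nonprincipal ultrafilter on $\omega$. For each $\alpha$ let $j(\alpha)$ be the residue of $o_n(\alpha)$ for $U$--almost all $n$, and pick $\delta_\alpha\in S_\alpha\cap T_{j(\alpha)}\cap\bigcap_nC^n_\alpha$. Take $\alpha\neq\beta$ with $\delta_\alpha=\delta_\beta$. For $U$--almost all $n$ both are bound there, so $z_\alpha\restr n=z_\beta\restr n$. This is a contradiction.

\medskip
\emph{Case} (c). Fix injections $e_\delta:\delta\to\omega$. For $n<\omega$ and $\zeta<\omega_1$ let $c(\alpha)=z_\alpha(n)$. Say that a pair $(i,k)$ is \emph{bound at $\delta$} if either $i=0$, or $\zeta<\delta$ and $k\leq e_\delta(\zeta)$. Define $\cA_\delta$ from this notion as in case (b).

Let $(p,\cN)$ be a fully stratified instance with $p\in\bigcap\cN$. Give each caught ordinal outside $a_p$ an option larger than $e_\delta(\zeta)$ for all heights $\delta>\zeta$ in $\cN$. If a member of $a_p$ is caught at $\delta$, then it belongs to every model in $\cN$, and so it is the only ordinal caught at $\delta$. At the other heights only pairs of colour $0$ are bound. So the poset is in $\Gamma_*$.

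Let $C^{n,\zeta}_\alpha$ and $o_{n,\zeta}$ be given by Lemma \ref{B}(3). For each $\alpha$ pick $\delta_\alpha\in S_\alpha$ which belongs to $C^{n,\zeta}_\alpha$ for all $n$ and all $\zeta<\delta_\alpha$. Pick it so large that, for each $n$, the map $\zeta\mapsto o_{n,\zeta}(\alpha)$ is constant on an infinite subset of $\delta_\alpha$. Take $\alpha\neq\beta$ with $\delta_\alpha=\delta_\beta=\delta$. We may assume that $z_\alpha(n)=1$ and $z_\beta(n)=0$ for some $n$. As $e_\delta$ is injective, there is $\zeta<\delta$ with $o_{n,\zeta}(\alpha)\leq e_\delta(\zeta)$. For this $n$ and $\zeta$, both $\alpha$ and $\beta$ are bound at $\delta$, and their colours differ. This is a contradiction.

\medskip
\emph{Case} (d). With arbitrary functions $g_\alpha$ and with empty sets in place of the $S_\alpha$, the poset $\mathbb B$ is in $\Gamma_*$. So for any $\aleph_2$ functions from $\omega_1$ to $\omega_1$, a single function dominates each of them on a club. We now follow an argument of Cummings and Shelah \cite{CS}.

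Let $D^0_\alpha$ be the club $C_\alpha$ of Lemma \ref{converge}. Given clubs $D^n_\alpha$, find a function $f_n$ and clubs $D^{n+1}_\alpha\sub D^n_\alpha$ such that
\[
\min(D^n_\alpha\setminus(\delta+1))<f_n(\delta)\quad\text{for all }\delta\in D^{n+1}_\alpha.
\]
Let $D_\alpha=\bigcap_nD^n_\alpha$ and $f=\sup_nf_n$. Let $E$ be the club of ordinals closed under $f$. For $\delta\in D_\alpha$, the next point of $D_\alpha$ is $\sup_n\min(D^n_\alpha\setminus(\delta+1))$, which is at most $f(\delta)$. So every member of $E$ above $\min D_\alpha$ is a limit point of $D_\alpha$, and therefore belongs to $C_\alpha$.

For each $\alpha$ pick a limit point $\delta_\alpha\in S_\alpha$ of $E$ above $\min D_\alpha$. Take $\alpha\neq\beta$ with $\delta_\alpha=\delta_\beta=\delta$. A tail of $E\cap\delta$ lies in $C_\alpha\cap C_\beta$, so Lemma \ref{converge} gives $z_\alpha=z_\beta$. This contradiction finishes the proof. \qed

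\begin{remark}\label{larger}
Suppose $\lambda$ is measurable. Form $\mathbb B$ with $\lambda$ in place of $\omega_2$, all $g_\alpha$ zero and all $S_\alpha$ empty. The proofs of Lemmas \ref{frames} and \ref{B}(1) are unchanged, so $\mathbb B\in\Gamma$. A condition generic for $M$ must cover every $\alpha\in M\cap\lambda$ at $\delta_M$, since otherwise it has an extension forcing $\delta_M$ out of the $\alpha$--th generic club. So if it is also generic for a model $N$ of greater height, then $\ot(M\cap\lambda)<\delta_N$. But the usual end--extensions by a normal measure make $\ot(M\cap\lambda)$ arbitrarily large below $\omega_1$, within any given club, without changing $M\cap\omega_2$. Hence $\mathbb B$ is not in the class of \cite{AT}.
\end{remark}

We end by noting what has not been proved. We do not claim that $\Gamma$ is the largest class with a consistent forcing axiom at $\aleph_2$. Neeman \cite{Neeman} studies a version of $\MA^{1.5}_{\aleph_2}$ with a parameter, and it implies $\square_{\omega_1,\omega}$, so by Corollary \ref{nosquare} it does not follow from $\FA_{\aleph_2}(\Gamma)$.

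The posets in Theorem \ref{measuring} and in cases (a)--(c) of Theorem \ref{inconsistent} need only that $\cN$ be stratified. If weak Chang's Conjecture fails, every finite subset of a suitable club is stratified, and those results then hold with no mention of stratification. We do not know whether the same is true in the presence of weak Chang's Conjecture.

\end{document}
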